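\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hf}{\widehat f}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf On the Local Behavior of Least Squares over Smoothness Classes Under Heteroscedastic and Heavy-Tailed Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least squares estimator (LSE) over a H\"older ball of smoothness $\gamma$ in dimension $d$. We show that it is a local estimator whenever the regression function is interior to the ball: for every realization of the errors, its error at a point is bounded by a maximal function of the errors around that point. Three results follow, all for errors that may depend on the covariates. For $\gamma>d/2$ and bounded conditional variance they read as follows. First, for every doubling design, the LSE is minimax rate optimal at every point. Second, we find its exact worst-case rate in every $L_p$ norm under $q\ge2$ moments. Two moments give the Gaussian rate if and only if $p\le 2+d/\gamma$, and the uniform norm needs exactly $2+d/\gamma$ moments. Third, we find its limit distribution at a random test point and the limit of its normalized loss. Both depend on the errors only through their conditional variance.
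\end{abstract}

\section{Introduction}

We are given $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\X\times\R$, where $\X=[0,1]^d$, and we wish to recover $f_0(x):=\E(Y|X=x)$. The error $\epsilon:=Y-f_0(X)$ may depend on $X$ and may have very few moments. Fix $\gamma>0$ and write $\gamma=l+\beta$, with $l\ge0$ an integer and $\beta\in(0,1]$. Let
\[
[f]:=\max_{|\nu|=l}\,\sup_{y\ne z}\frac{|\partial^\nu f(y)-\partial^\nu f(z)|}{|y-z|^\beta},
\qquad \F:=\{f\in C^l(\X):[f]\le1\}.
\]
The least squares estimator (LSE) is any measurable choice of
\[
\hf\in\arg\min_{f\in\F}\sum_{i=1}^n(Y_i-f(X_i))^2 .
\]
A minimizer exists, because the set of fitted vectors is the sum of a compact set and a linear space.

This is the standard example of nonparametric least squares. For $\gamma>d/2$ and light-tailed errors, least squares over H\"older balls attains the minimax $L_2$ rate $n^{-\gamma/(2\gamma+d)}$ \cite{NPT,vdG,BM}. Han and Wellner \cite{HW} reduced the assumption to about $1+2\gamma/d$ moments when $\epsilon$ is independent of $X$. Kuchibhotla and Patra \cite{KP} allowed dependence and reduced it to $2+(2d\gamma-d^2)/(2\gamma^2+d^2)$ moments. Their bounds involve the local envelope of the class around $f_0$. They left open whether their moment conditions are necessary, and what the envelope really does for a given class and a given $f_0$. Other estimators for heavy-tailed errors are studied in \cite{DLX,LN}, and the isotonic LSE in \cite{Baraud}.

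These results concern integrated losses, and they say little about $\hf(x)$. Combining the $L_2$ rate with an interpolation inequality gives only $n^{-2\gamma^2/(2\gamma+d)^2}$ at a point. The closest local result that we know of is due to Schmidt-Hieber and Zamolodtchikov \cite{SZ}. They treat $d=\gamma=1$ with Gaussian errors, using a perturbation specific to Lipschitz functions. For $\gamma>1$ or $d>1$ we know of no optimal pointwise rate, optimal uniform rate, limit distribution or exact risk, even with Gaussian errors.

We obtain all four. The starting point is a deterministic fact. Let $\lambda(x)$ be the largest radius $r$ at which either the design around $x$ has a hole, or some smooth local average of the errors around $x$ exceeds a constant times $r^\gamma$. Then
\[
|\hf(x)-f_0(x)|\le\lambda(x)^\gamma .
\]
Thus the LSE does as well as a local smoother whose bandwidth is chosen, separately at each point, by someone who sees the errors. In particular, an outlier harms it only in a neighborhood whose size can be computed.

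\subsection*{Organization}
Section~\ref{sec:ass} gives the assumptions and a summary. Section~\ref{sec:path} states the deterministic bound. Sections~\ref{sec:point}, \ref{sec:Lp} and \ref{sec:limit} treat pointwise rates, $L_p$ rates and the limit theory. Section~\ref{sec:end} lists what remains open. Three tools are stated in Appendices~\ref{app:int}--\ref{app:glue}. All proofs are in the supplement, whose sections carry the prefix ``S.''

\section{Assumptions and contributions}\label{sec:ass}

Put $B(x,r):=\{z\in\X:|z-x|\le r\}$ and $\mu(x,r):=nP_X(B(x,r))$, where $P_X$ is the law of $X$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\gamma$, $d$, the exponents $p$ and $q$, and the constants in \eqref{Dbl}, \eqref{Den} and \eqref{Int} below.

\subsection{Assumptions on $\epsilon$ and the design}
As in \cite{KP}, our main assumptions on the error are
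\begin{equation}\label{CVar}
\sigma^2(X):=\E(\epsilon^2|X)\le1\tag{CVar}
\end{equation}
and, for some $q\ge2$,
\begin{equation}\label{Eq}
\E|\epsilon|^q\le1.\tag{$\mathcal E_q$}
\end{equation}
Other fixed bounds would only change the constants. Section~\ref{sec:point} also allows infinite variance and vanishing noise. The design is assumed to be doubling:
\begin{equation}\label{Dbl}
\mu(x,2r)\le C_0\,\mu(x,r)\quad\text{for all }x\in\X,\ r>0.\tag{Dbl}
\end{equation}
This allows densities with zeros or poles, and some singular laws. In Sections~\ref{sec:Lp} and \ref{sec:limit} we use the stronger condition
\begin{equation}\label{Den}
P_X\text{ has a density }p_X\text{ bounded away from $0$ and $\infty$ on }\X.\tag{Den}
\end{equation}

\subsection{Local structure of $\F$}
As in \cite{SZ}, we assume that for some $\kappa\in(0,1)$,
\begin{equation}\label{Int}
[f_0]\le1-\kappa.\tag{Int}
\end{equation}
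This can be arranged by enlarging the ball by any fixed factor greater than one. Proposition~\ref{prop:cusp} shows that it cannot be dropped. The local envelope of \cite{KP} is
\[
F_\delta(x):=\sup\{|f(x)-f_0(x)|:f\in\F,\ \|f-f_0\|_{L_2(P_X)}\le\delta\}.
\]
Our class constrains only the seminorm, so it is not uniformly bounded. The H\"older ball in \cite{KP} constrains the sum of the seminorm and the suprema of lower derivatives. That sum couples distant regions, and we make no local claim about it.

\subsection{Our contributions}
\begin{enumerate}
\item Theorem~\ref{thm:path} bounds the error at each point with no assumption on the errors, for all $\gamma$ and $d$.
\item Theorem~\ref{thm:point} shows that the LSE is minimax at every point. Under \eqref{CVar}, the rate at $x$ is the local envelope $F_{n^{-1/2}}(x)$.
\item Theorem~\ref{thm:Lp} gives matching upper and lower bounds in every $L_p$ norm, and hence the exact number of moments needed; see Table~\ref{tab}.
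\item Theorem~\ref{thm:limit} gives the limit distribution and the exact asymptotic loss under \eqref{CVar} alone.
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Moments under which the LSE attains the Gaussian minimax rate, for $\gamma>d/2$. The last column is necessary and sufficient among $q\ge2$. The earlier results concern bounded balls and do not need \eqref{Int}; \cite{HW} assumes that $\epsilon$ is independent of $X$.}\label{tab}
\medskip
\begin{tabular}{lccc}
\toprule
Loss&\cite{HW}&\cite{KP}&This paper\\
\midrule
$L_2$&$1+2\gamma/d$&$2+\frac{2d\gamma-d^2}{2\gamma^2+d^2}$&$2$\\[3pt]
Pointwise&--&--&$2$\\
$L_p$, $2<p\le2+d/\gamma$&--&--&$2$\\[2pt]
$L_p$, $2+d/\gamma<p<\infty$&--&--&$\frac{(2\gamma+d)(\gamma p+d)}{\gamma^2p+2\gamma d+d^2}$\\[3pt]
$L_\infty$&--&--&$2+d/\gamma$\\
\bottomrule
\end{tabular}
\end{table}

The usual argument compares $\hf$ with $f_0$. We compare it with $\hf-\eta(\hf-f_0)$, where the weight $\eta$ decays polynomially away from $x$ at a scale determined by $\hf$ itself. The main point is that this function belongs to $\F$.

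Several ideas are borrowed. Local perturbations of an LSE are used in \cite{GJW,SZ}, and a doubling condition appears in \cite{SZ}. Weights with small logarithmic derivative are a standard device for elliptic equations \cite{Agmon}. Identifying a limit as a stationary minimizer follows stochastic homogenization \cite{DM} and optimal matching \cite{HS}.

\section{A deterministic bound for the LSE}\label{sec:path}

Let $N(x,r)$ be the number of design points in $B(x,r)$. Define
\[
\Phi(x,r):=\{\phi:\ |\phi|\le1,\ [\phi]\le r^{-\gamma},\ \phi=0\text{ on }\X\setminus B(x,r)\},
\qquad
S(x,r):=\sup_{\phi\in\Phi(x,r)}\sum_{i=1}^n\epsilon_i\phi(X_i).
\]
A \emph{scale} is a number $r=2^j$ with $j\in\mathbb Z$. Given $\omega,b>0$, a scale $r$ is \emph{good at $x$} if
\begin{align}
N(z,\omega(r\wedge1))&\ge b\,\mu(x,r)\quad\text{for all }z\in B(x,2r),\tag{G1}\label{G1}\\
S(x,r)&\le b^2r^\gamma\mu(x,r).\tag{G2}\label{G2}
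\end{align}
Otherwise it is \emph{bad}. Let $\lambda(x)\in(0,\infty]$ be the supremum of the scales that are bad at $x$.

\begin{thm}\label{thm:path}
Suppose \eqref{Dbl} and \eqref{Int} hold. There are $\theta,\omega,b_0\in(0,1/2)$, depending only on $\gamma,d,\kappa$ and $C_0$, with the following property. For $b\le b_0$, all points $X_i\in\X$, all real numbers $\epsilon_i=Y_i-f_0(X_i)$, and all $x,z\in\X$,
\begin{equation}\label{eq:path}
|\hf(z)-f_0(z)|\le\big(2\theta\max\{\lambda(x),|z-x|\}\big)^\gamma .
\end{equation}
In particular $|\hf(x)-f_0(x)|\le\lambda(x)^\gamma$. If $\lambda(x)\le1$, then also $|\partial^\nu(\hf-f_0)(x)|\le C\lambda(x)^{\gamma-|\nu|}$ for $|\nu|\le l$.
\end{thm}

\begin{remark}[Assumptions in Theorem~\ref{thm:path}]
No probability is involved, and $P_X$ is only a reference measure. The design may be fixed, and the errors may be dependent or adversarial. Misspecification is covered too: $f_0$ may be any function satisfying \eqref{Int}, with the approximation error absorbed into the $\epsilon_i$.
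\end{remark}

\section{Pointwise rates of convergence of the LSE}\label{sec:point}

For $q\in(1,2]$ and $K\ge0$, define
\[
t_n(x):=1\wedge\inf\{t>0:\ \mu(x,t)\ge1\text{ and }t^\gamma\mu(x,t)^{1-1/q}\ge K\}.
\]

\begin{thm}\label{thm:point}
Suppose \eqref{Dbl} and \eqref{Int} hold. Let $q\in(1,2]$, $\gamma>d(1-1/q)$ and $\E(|\epsilon|^q|X)\le K^q$. Then for all $n\ge2$ and $x\in\X$,
\[
\E\big[(1\wedge|\hf(x)-f_0(x)|)^q\big]\le C\,t_n(x)^{\gamma q}.
\]
For every estimator, the supremum of this risk over the allowed $f_0$ and error laws is at least $c\,t_n(x)^{\gamma q}$. If $q=2$, $K=1$ and $t_n(x)<1/2$, then $t_n(x)^\gamma\asymp F_{n^{-1/2}}(x)$.
\end{thm}

\begin{remark}[Conclusions of Theorem~\ref{thm:point}]
\leavevmode
\begin{enumerate}
\item Under \eqref{Den} and \eqref{CVar} the rate is $n^{-\gamma/(2\gamma+d)}$, with no logarithm, up to and including the boundary of $\X$.
\item The constants do not depend on $K$. The theorem therefore covers vanishing noise, down to the noiseless rate $n^{-\gamma/d}$ under \eqref{Den}.
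\item The quantity $F_{n^{-1/2}}(x)$ is a local form of the modulus of continuity of Donoho and Liu \cite{DL}. One least squares fit attains it at every point.
\end{enumerate}
\end{remark}

\subsection{Example 1: A degenerate design and covariate shift}
Let $p_X(x)\propto|x|^a$ with $a>0$, and take $q=2$ and $K=1$. Then
\[
t_n(x)\asymp\min\{(n|x|^a)^{-1/(2\gamma+d)},\ n^{-1/(2\gamma+d+a)}\}.
\]
For any test distribution $Q$ on $\X$, the truncated squared prediction risk under $Q$ is at most $C\int t_n^{2\gamma}\,dQ$. No reweighting is needed, and $Q$ need not have a density.

\subsection{Example 2: A regression function on the boundary of the ball}
Without \eqref{Int}, an outlier can act at a distance.

\begin{prop}\label{prop:cusp}
Let $d=1$, $\gamma\in(1/2,1)$ and $f_0(z)=z^\gamma$, and let $X$ be uniform. For all large $n$ there is a symmetric error with variance one, independent of $X$, such that
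\[
\p\big(\hf(0)-f_0(0)\ge c\,n^{-\gamma/(2\gamma+2)}\big)\ge c .
\]
\end{prop}

\section{Rates of convergence of the LSE in $L_p$ and uniform norms}\label{sec:Lp}

With Gaussian errors, the minimax rate in $L_p$ is $g_{n,p}:=n^{-\gamma/(2\gamma+d)}$ for $p<\infty$, and $g_{n,\infty}:=(n^{-1}\log n)^{\gamma/(2\gamma+d)}$ \cite{Stone}. Define
\[
\varrho_n:=g_{n,p}+n^{-\frac{q-1}{q}\cdot\frac{\gamma+d/p}{\gamma+d}} .
\]

\begin{thm}\label{thm:Lp}
Suppose \eqref{Den} holds, $\gamma>d/2$, $q\ge2$ and $1\le p\le\infty$. Then
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\,\sup\p\big(\|\hf-f_0\|_p>M\varrho_n\big)=0,
\qquad
\liminf_{n\to\infty}\,\sup\p\big(\|\hf-f_0\|_p\ge c\varrho_n\big)>0,
\]
where the suprema are over $f_0$ satisfying \eqref{Int} and errors satisfying \eqref{CVar} and \eqref{Eq}.
\end{thm}

Comparing the two exponents gives the following.

\begin{cor}
In this setting, the LSE attains the rate $g_{n,p}$ uniformly if and only if
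\[
q\ge\max\Big\{2,\ \frac{(2\gamma+d)(\gamma p+d)}{\gamma^2p+2\gamma d+d^2}\Big\}.
\]
The threshold equals $2$ exactly for $p\le2+d/\gamma$, and it equals $2+d/\gamma$ for $p=\infty$.
\end{cor}

\begin{remark}[The role of the local envelope]
Here $\|F_\delta\|_\infty\asymp\delta^s$ with $s=2\gamma/(2\gamma+d)$. For $p=2$, the second term of $\varrho_n$ is $\delta_n:=n^{-(q-1)/(q(2-s))}$, which is one of the terms in the upper bounds of \cite{KP}. For $p=\infty$ it is $\delta_n^s$, the height of the envelope at that radius. The lower bound shows that this effect is present at every interior $f_0$. It never dominates in $L_2$, but it decides the rate in strong norms when $q$ is small.
\end{remark}

\section{Limit distribution and exact risk of the LSE}\label{sec:limit}

Let $\gamma>d/2$, and let $W$ be standard Gaussian white noise on $\R^d$. Let $A$ be a homogeneous polynomial of degree $\gamma$ with $[A]<1$; if $\gamma$ is not an integer, $A=0$. The class
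\[
\mathcal U_A:=\{v\in C^l(\R^d):[A+v]\le1\}
\]
is invariant under translations. Call a random $V\in\mathcal U_A$ \emph{admissible} if the law of $(W,V)$ is translation invariant and $\E V(0)^2<\infty$. Its least squares criterion per unit volume is
\[
e(V):=\E V(0)^2-2\,\E W(\varphi V),
\]
where $\varphi$ is smooth, compactly supported and has integral one. We show in Section~\ref{S:limit} that this is well defined and does not depend on $\varphi$.

We assume that for almost every $x$ there is a polynomial $Q_x$ of degree at most $\gamma$ with
\begin{equation}\label{eq:peano}
f_0(x+z)=Q_x(z)+o(|z|^\gamma)\quad\text{as }z\to0 .
\end{equation}
Let $A_x$ be its homogeneous part of degree $\gamma$. For integer $\gamma$, \eqref{eq:peano} is automatic, by Rademacher's theorem. For other $\gamma$ it holds when $f_0$ has any H\"older smoothness above $\gamma$.

\begin{thm}\label{thm:limit}
Let $\gamma>d/2$ and $s=2\gamma/(2\gamma+d)$.

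(i) The criterion $e$ has an almost surely unique admissible minimizer $\U_A$, which is a measurable function of $W$. The variable $Z_A:=\U_A(0)$ has mean zero and positive variance.

Now let the law of $(X,Y)$ be fixed and satisfy \eqref{Den}, \eqref{Int}, \eqref{CVar} and \eqref{eq:peano}. Put $\tau(x)^2:=\sigma^2(x)/p_X(x)$.

(ii) With $d_{BL}$ the bounded Lipschitz distance between laws,
\[
\int_\X d_{BL}\Big(n^{s/2}\{\hf(x)-f_0(x)\},\ \tau(x)^sZ_{A_x}\Big)\,dx\to0 .
\]

(iii) For $1\le p<2+d/\gamma$, in probability,
\[
n^{ps/2}\int|\hf-f_0|^p\,dP_X\to\int\tau(x)^{ps}\,\E|Z_{A_x}|^p\,dP_X(x).
\]
\end{thm}

Part (ii) gives the limit law of the prediction error at an independent test point. The limits are those for Gaussian errors with the same conditional variance. So, for these losses, heavy tails have no first-order effect.

\subsection{Example 3: The $L_2$ loss}
If $A_x=0$ almost everywhere, part (iii) gives
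\[
n^{2\gamma/(2\gamma+d)}\|\hf-f_0\|_{L_2(P_X)}^2\to\E[Z_0^2]\int_\X\sigma(x)^{4\gamma/(2\gamma+d)}\,p_X(x)^{d/(2\gamma+d)}\,dx .
\]
Neither $\sigma$ nor $p_X$ needs to be continuous.

\section{Concluding remarks}\label{sec:end}

For H\"older seminorm balls and interior regression functions, we have determined how many moments the LSE needs for each loss and what the local envelope measures. Three limitations remain. Theorem~\ref{thm:limit}(ii) gives convergence in measure over $x$; at a prescribed point we prove the rate, but not convergence in law. Proposition~\ref{prop:cusp} shows that locality can fail when $[f_0]=1$, but we have not found the worst pointwise rate there. Finally, the proof uses multiplication by slowly varying weights, so it does not apply to a class of which only the entropy is known.

\appendix
\bigskip
\begin{center}{\large\bf APPENDIX}\end{center}

\section{Interpolation inequalities}\label{app:int}

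\begin{lemma}\label{lem:int}
There are $c_0\in(0,1)$ and $C$, depending only on $\gamma$ and $d$, such that the following hold for $[w]\le2$ and $z\in\X$.
\begin{enumerate}
\item[(i)] For $0<r\le1$ and $|\nu|\le l$, we have $|\partial^\nu w(z)|\le Cr^{-|\nu|}(\sup_{B(z,r)}|w|+r^\gamma)$.
\item[(ii)] If $|w(z)|\ge t^\gamma$, then $|w|\ge c_0t^\gamma$ on $B(z',c_0(t\wedge1))$ for some $z'\in B(z,t)$.
\end{enumerate}
On $\R^d$, the same holds for all $r>0$ and with $t$ in place of $t\wedge1$.
\end{lemma}

\section{A maximal inequality}

\begin{lemma}\label{lem:max}
If $q\in(1,2]$ and $\gamma>d(1-1/q)$, then
$\E S(x,r)^q\le Cn\,\E[|\epsilon|^q\one\{X\in B(x,r)\}]$.
\end{lemma}

\section{A gluing result}\label{app:glue}

Fix $m>d$ with $2^m\ge2^{2\gamma+1}C_0$. Fix a smooth $\chi:\R^d\to[0,1/2]$ that is supported in the open unit ball and equals $1/2$ on $\{|y|\le1/2\}$. Given $x\in\X$ and $L>0$, put
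\[
\jb z:=(L^2+|z-x|^2)^{1/2},\qquad\eta(z):=(L/\jb z)^m,\qquad\chi_L(z):=\chi((z-x)/L).
\]

\begin{lemma}\label{lem:glue}
Suppose \eqref{Int} holds. There are $\theta\in(0,1/2)$ and $C_1\ge1$ with the following property. Let $L\le1$ and $f\in\F$, and suppose that $u:=f-f_0$ satisfies
\begin{equation}\label{eq:flat}
|u(z)|\le(2\theta\jb z)^\gamma\quad\text{for all }z\in\X .
\end{equation}
\begin{enumerate}
\item[(a)] We have $f-\eta u\in\F$.
\item[(b)] Let $g\in\F$ satisfy $|g-f|\le(\delta L)^\gamma$ on $B(x,4L)$, and suppose $t:=C_1\delta^\beta\le1/2$. Then $f-t\eta u+\chi_L(g-f)\in\F$.
\item[(c)] We have $\eta u=CL^\gamma\sum_{j\ge1}2^{-j(m-\gamma)}\phi_j$ for some $\phi_j\in\Phi(x,2^jL)$.
\end{enumerate}
\end{lemma}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}{\Large\bf Supplement: Proofs}\end{center}

\section{Proofs of the lemmas in the appendices}

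\subsection{Proof of Lemma~\ref{lem:int}}
Let $T$ be the Taylor polynomial of $w$ at $z$ of degree $l$. Then $|w-T|\le Cr^\gamma$ on $B(z,2r)$. For $r\le1$, the set $B(z,r)$ contains a cube of side $r/(2\sqrt d)$. By equivalence of norms on polynomials,
\[
\sup_{B(z,2r)}|\partial^\nu T|\le Cr^{-|\nu|}\sup_{B(z,r)}|T| .
\]
This gives (i).

For (ii), take $r=c(t\wedge1)$ with $c$ so small that $|w-T|\le t^\gamma/4$ on $B(z,2r)$. Let $z'$ maximize $|T|$ on $B(z,r)$, so that $|T(z')|\ge t^\gamma$. By the last display, $|T|\ge|T(z')|/2$ on $B(z',c'r)$ for some $c'\in(0,1)$. On this set $|w|\ge t^\gamma/4$. The proof on $\R^d$ is the same.\qed

\subsection{Proof of Lemma~\ref{lem:max}}
We use piecewise polynomial approximation, as in \cite{BS}. Enclose $B:=B(x,r)$ in a subcube of $\X$ of side $2r\wedge1$. Let $\mathcal P_j$ be its partition into $2^{jd}$ equal cubes. For $\phi\in\Phi(x,r)$, let $T_j\phi$ equal, on each $I\in\mathcal P_j$, the Taylor polynomial of degree $l$ at the center of $I$. Put $T_{-1}\phi=0$.

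We have $|\phi-T_j\phi|\le C2^{-j\gamma}$. Hence, on each $I\in\mathcal P_j$, the polynomial $T_j\phi-T_{j-1}\phi$ has coefficients at most $C2^{-j\gamma}$ in the basis of monomials $\pi_{I,\nu}$ rescaled to $I$, where $|\pi_{I,\nu}|\le1$ on $I$. Therefore
\[
S(x,r)\le C\sum_{j\ge0}2^{-j\gamma}\sum_{I\in\mathcal P_j}\sum_{|\nu|\le l}\Big|\sum_i\epsilon_i\pi_{I,\nu}(X_i)\one\{X_i\in I\cap B\}\Big| .
\]
Let $v(I):=n\E[|\epsilon|^q\one\{X\in I\cap B\}]$. For independent centered $\xi_i$ and $q\in[1,2]$, we have $\E|\sum\xi_i|^q\le2\sum\E|\xi_i|^q$ \cite{vBE}. So the innermost sum has $L_q$ norm at most $(2v(I))^{1/q}$. By H\"older's inequality, $\sum_Iv(I)^{1/q}\le2^{jd(1-1/q)}v(B)^{1/q}$. The series in $j$ converges because $\gamma>d(1-1/q)$.\qed

\subsection{Proof of Lemma~\ref{lem:glue}}
In this proof $C$ does not depend on $\theta$, $\delta$ or $t$. Assume $\theta\sqrt{1+d}\le1$. Lemma~\ref{lem:int}(i) with $r=\theta\jb z$ gives
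\[
|\partial^\alpha u(z)|\le C(\theta\jb z)^{\gamma-|\alpha|},\qquad|\alpha|\le l .
\]
In case (b), put $w:=g-f$. In the same way, $|\partial^\alpha w|\le C(\delta L)^{\gamma-|\alpha|}$ on $B(x,3L)$.

Fix $|\nu|=l$ and $y,z\in\X$, and write $\D G:=\partial^\nu G(y)-\partial^\nu G(z)$. Call the pair \emph{near} if $|y-z|\le\frac12\max\{\jb y,\jb z\}$, and \emph{far} otherwise. Along the segment joining a near pair, $\jb\cdot$ varies by at most a factor of two.

\medskip\noindent\textbf{Step 1: A product rule.}
Let $\psi$ be smooth, with $|\partial^\alpha\psi|\le C\eta\jb\cdot^{-|\alpha|}$ for $|\alpha|\le l+1$. Both $\eta$ and $\chi_L$ have this property. Write $\partial^\nu(\psi u)=\psi\,\partial^\nu u+H$. Every term of $H$ has at least one derivative on $\psi$, so $\nabla H$ involves derivatives of $u$ of order at most $l$. Leibniz' rule gives
\begin{equation}\label{eq:far}
|\partial^\nu(\psi u)|\le C\theta^\beta\eta\,\jb\cdot^\beta,
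\qquad
|\nabla\psi|\,|\partial^\nu u|+|\nabla H|\le C\theta^\beta\eta\,\jb\cdot^{\beta-1}.
\end{equation}
For a near pair $|y-z|\le\jb y$, and so
\begin{equation}\label{eq:near}
|\D(\psi u)-\psi(y)\D u|=|(\psi(y)-\psi(z))\partial^\nu u(z)+H(y)-H(z)|\le C\theta^\beta\eta(y)|y-z|^\beta .
\end{equation}
The same bounds hold for $\chi_Lw$, with $\delta$ in place of $\theta$. Indeed, a near segment that meets the support of $\chi_L$ lies in $B(x,3L)$, and for other near segments the left side of \eqref{eq:near} vanishes.

\medskip\noindent\textbf{Step 2: Parts (a) and (b).}
Let $G:=f-t\eta u+\chi_Lw$. For (a), take $t=1$ and replace $\chi_L$ and $\delta$ by zero.

For a near pair, \eqref{eq:near} shows that $\D G$ is within $C(t\theta^\beta+\delta^\beta)\eta(y)|y-z|^\beta$ of the convex combination
\[
(1-t\eta(y)-\chi_L(y))\,\D f+t\eta(y)\,\D f_0+\chi_L(y)\,\D g .
\]
By \eqref{Int},
\[
|\D G|\le\big\{1-\eta(y)(\kappa t-Ct\theta^\beta-C\delta^\beta)\big\}|y-z|^\beta .
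\]
For a far pair, use $G-f_0=u-t\eta u+\chi_Lw$. By \eqref{eq:far}, $|\partial^\nu(G-f_0)|\le C(\theta^\beta+\delta^\beta)\jb\cdot^\beta$, and so
\[
|\D G|\le(1-\kappa+C\theta^\beta+C\delta^\beta)|y-z|^\beta .
\]
Choose $\theta$ with $C\theta^\beta\le\kappa/2$, and take $C_1=2C/\kappa$. Both factors are then at most one, so $[G]\le1$.

\medskip\noindent\textbf{Step 3: Part (c).}
Put $\psi_1:=2\chi_{2L}$, and $\psi_j:=2\chi_{2^jL}-2\chi_{2^{j-1}L}$ for $j\ge2$. These functions sum to one. The support of $\psi_j$ lies in $B(x,2^jL)$, and $\jb\cdot\asymp2^jL$ on it. Hence $|\psi_j\eta u|\le C2^{-jm}(2^jL)^\gamma$. Apply Step 1 to $\psi=\psi_j\eta$, using \eqref{eq:near} for near pairs and \eqref{eq:far} for far pairs. This gives $[\psi_j\eta u]\le C2^{-jm}$, and (c) follows.\qed

\section{Proof of Theorem~\ref{thm:path}}

From now on $u:=\hf-f_0$. Since $\F$ is convex,
\begin{equation}\label{eq:VI}
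\sum_i(\epsilon_i-u(X_i))\,(g-\hf)(X_i)\le0\quad\text{for all }g\in\F .
\end{equation}
Take $\theta$ from Lemma~\ref{lem:glue}, and put $\omega:=c_0\theta$. We claim that
\begin{equation}\label{eq:claim}
\sup_{B(x,r)}|u|\le(\theta r)^\gamma\quad\text{for every scale }r>\lambda(x).
\end{equation}
This implies \eqref{eq:path}. The bound on the derivatives then follows from Lemma~\ref{lem:int}(i).

Suppose the claim fails. Since $u$ is bounded, there is a largest scale $L$ at which it fails. All scales $r\ge L$ are good at $x$. By maximality of $L$, \eqref{eq:flat} holds.

Assume first that $L\le1$. By Lemma~\ref{lem:glue}(a) we may take $g=\hf-\eta u$ in \eqref{eq:VI}. Lemma~\ref{lem:glue}(c), \eqref{G2}, \eqref{Dbl} and the choice of $m$ then give
\begin{equation}\label{eq:upper}
\sum_i(\eta u^2)(X_i)\le\sum_i\epsilon_i(\eta u)(X_i)\le CL^\gamma\sum_{j\ge1}2^{-j(m-\gamma)}S(x,2^jL)\le Cb^2L^{2\gamma}\mu(x,L).
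\end{equation}
On the other hand, $|u(z)|>(\theta L)^\gamma$ for some $z\in B(x,L)$. By Lemma~\ref{lem:int}(ii), $|u|\ge c_0(\theta L)^\gamma$ on a set $B(z',\omega(L\wedge1))$ with $z'\in B(x,2L)$. On this set $\eta\ge4^{-m}$. So \eqref{G1} gives
\begin{equation}\label{eq:lower}
\sum_i(\eta u^2)(X_i)\ge c\,b\,L^{2\gamma}\mu(x,L).
\end{equation}
The constants do not depend on $b$. For small $b$, \eqref{eq:upper} and \eqref{eq:lower} contradict each other.

If $L>1$, take $g=f_0$ and replace $\eta$ by $1$. Let $r$ be the least scale with $r\ge L\sqrt d$. Then $B(x,r)=\X$, and $u/(CL^\gamma)\in\Phi(x,r)$ by \eqref{eq:flat}. So the final bound in \eqref{eq:upper} still holds. So does \eqref{eq:lower}, and we reach the same contradiction.\qed

\section{Proof of Theorem~\ref{thm:point}}

\noindent\textbf{Step 1: Probabilities of bad scales.}
By \eqref{Dbl}, we can fix $b\le b_0$ so small that
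\[
\mu(z,\omega(r\wedge1)/2)\ge2b\,\mu(x,r)\quad\text{whenever }z\in B(x,4r).
\]
We keep this $b$ for the rest of the paper. Let $r_1$ be the least scale with $r_1\ge\sqrt d$. If $r_1$ is good at $x$, so are all larger scales.

For $r\le r_1$, take an $\omega(r\wedge1)/2$-net of $B(x,3r)$ of bounded size. Suppose each ball of that radius around a net point contains at least half its expected number of design points. Then \eqref{G1} holds at every point of $B(x,r)$. By Chernoff's bound,
\begin{equation}\label{eq:design}
\p\big(\text{\eqref{G1} fails at some point of }B(x,r)\big)\le Ce^{-c\mu(x,r)} .
\end{equation}
Lemma~\ref{lem:max} and Markov's inequality control \eqref{G2}. Hence, for scales $r_0\le r_1$,
\begin{equation}\label{eq:tail}
\p(\lambda(x)\ge r_0)\le C\sum_{r_0\le r\le r_1}\Big\{e^{-c\mu(x,r)}+K^qr^{-\gamma q}\mu(x,r)^{1-q}\Big\}.
\end{equation}
Here and below, sums over $r$ run over scales.

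\medskip\noindent\textbf{Step 2: The upper bound.}
For $r\le1/4$, choose $z\in\X$ with $|z-x|=3r/2$. Then $B(z,r/4)\subset B(x,2r)\setminus B(x,r)$, so $\mu(x,2r)\ge(1+C_0^{-4})\mu(x,r)$.

Let $t=t_n(x)$. We may assume $t<1/2$. Iterating the last inequality gives $\mu(x,r)\ge c(r/t)^c\mu(x,2t)$ for $2t\le r\le r_1$. Both conditions in the definition of $t_n(x)$ hold at $2t$. So \eqref{eq:tail} gives
\[
\p(\lambda(x)\ge r)\le C(r/t)^{-\gamma q-c},\qquad2t\le r\le r_1 .
\]
Hence $\E(1\wedge\lambda(x))^{\gamma q}\le Ct^{\gamma q}$, and Theorem~\ref{thm:path} applies.

\medskip\noindent\textbf{Step 3: The lower bound.}
We localize the two-point construction of \cite{DLLO}. Let $\rho=t/2$, $f_1=c_1\rho^\gamma\chi_\rho$ and $\pi=1\wedge\mu(x,\rho)^{-1}$. For small $c_1$, $f_1$ satisfies \eqref{Int}. In the first model, $Y=0$. In the second, $Y=f_1(X)\xi/\pi$, where $\xi$ is Bernoulli$(\pi)$ and independent of $X$.

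If $\pi=1$, the second model has no noise. Otherwise $\rho^\gamma\mu(x,\rho)^{1-1/q}<K$, and so $\E(|\epsilon|^q|X)\le2c_1^q\rho^{\gamma q}\pi^{1-q}\le K^q$.

In the second model, all responses vanish with probability at least $(1-1/n)^n\ge1/4$. On that event the second law of the sample is bounded above by the first. So the two laws overlap in mass at least $1/4$. The two regression functions differ at $x$ by $ct^\gamma$, which gives the lower bound.

\medskip\noindent\textbf{Step 4: The envelope.}
Let $q=2$, $K=1$ and $t<1/2$. Then $\rho^{2\gamma}\mu(x,\rho)<1$. The function $f_0+c\rho^\gamma\chi_\rho$ shows that $F_{n^{-1/2}}(x)\ge ct^\gamma$.

Conversely, let $[w]\le2$ and $|w(x)|\ge(Mt)^\gamma$ with $M\ge2$. Lemma~\ref{lem:int}(ii) and \eqref{Dbl} give
\[
n\|w\|_{L_2(P_X)}^2\ge c(Mt)^{2\gamma}\mu(x,2t)\ge cM^{2\gamma}.
\]
This exceeds one for large $M$.\qed

\section{Proofs of Theorem~\ref{thm:Lp} and Proposition~\ref{prop:cusp}}

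Put $h:=n^{-1/(2\gamma+d)}$ and $t_r:=nr^{\gamma+d}$. Under \eqref{Den}, $\mu(x,r)\asymp nr^d$ for $r\le2r_1$.

We use the Fuk--Nagaev inequality of Einmahl and Li \cite{EL} in the following form. If the $\xi_i$ are independent and centered in a separable Banach space, and $k>2$, then
\begin{equation}\label{eq:FN}
\p\Big(\big\|\sum\xi_i\big\|\ge2\E\big\|\sum\xi_i\big\|+t\Big)\le\exp\Big(-\frac{t^2}{3\sum\E\|\xi_i\|^2}\Big)+\frac{C_k}{t^k}\sum\E\|\xi_i\|^k .
\end{equation}

\noindent\textbf{Step 1: One scale.}
Let $M_0$ be a large constant, and let $r\in[M_0h,r_1]$ be a scale. We show that the probability that $r$ is bad at some point of $B(x,r)$ is at most
\begin{equation}\label{eq:one}
Ce^{-cnr^{2\gamma+d}}+Cn\,\E\big[\one\{X\in B(x,2r)\}(1\wedge|\epsilon|/t_r)^{q+1}\big].
\end{equation}
For \eqref{G1}, use \eqref{eq:design}. If \eqref{G2} fails at some $x'\in B(x,r)$, then $S(x,2r)\ge c_2t_r$, because $2^{-\gamma}\Phi(x',r)\subset\Phi(x,2r)$.

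Let $\epsilon_i'$ be $\epsilon_i\one\{|\epsilon_i|\le t_r\}$ minus its conditional mean given $X_i$. By \eqref{CVar}, that mean is at most $1/t_r$ in absolute value. Let $S'$ be $S(x,2r)$ computed from the $\epsilon_i'$, and write $\mu=\mu(x,2r)$.

Outside an event of probability at most \eqref{eq:one}, we have $N(x,2r)\le2\mu$ and no error in $B(x,2r)$ exceeds $t_r$ in absolute value. Then $S(x,2r)\le S'+2\mu/t_r$. By Lemma~\ref{lem:max} with exponent $2$, $\E S'\le C\sqrt\mu$. Since $t_r^2/\mu\ge cnr^{2\gamma+d}$, both $2\mu/t_r$ and $2\E S'$ are at most $c_2t_r/4$ when $M_0$ is large. Now apply \eqref{eq:FN} to $S'$, with $k=q+1$ and $t=c_2t_r/2$. This proves \eqref{eq:one}.

Sum \eqref{eq:one} over an $r$-net of $\X$ with bounded overlap. This gives
\[
\p(r\text{ is bad somewhere})\le\pi_r,\qquad\E\,\mathrm{Leb}\{x:r\text{ is bad at }x\}\le Cr^d\pi_r,
\]
where $\pi_r:=Cr^{-d}e^{-cnr^{2\gamma+d}}+Cn\,\E(1\wedge|\epsilon|/t_r)^{q+1}$.

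\medskip\noindent\textbf{Step 2: The upper bound.}
Let
\[
\lambda_*:=M\max\big\{(n^{-1}\log n)^{1/(2\gamma+d)},\ n^{-(1-1/q)/(\gamma+d)}\big\}.
\]
For large $M$, \eqref{Eq} gives $\sum_{\lambda_*\le r\le r_1}\pi_r\le o(1)+CM^{-q(\gamma+d)}$. Outside an event of this probability, $\sup_x\lambda(x)\le\lambda_*$. This settles $p=\infty$.

For $p<\infty$, Theorem~\ref{thm:path} gives
\[
\E\big[\|u\|_p^p\,;\ \sup_x\lambda(x)\le\lambda_*\big]\le Ch^{\gamma p}+C\sum_{M_0h\le r\le\lambda_*}r^{\gamma p+d}\pi_r .
\]
The exponential part of $\pi_r$ contributes at most $Ch^{\gamma p}$. Since the $t_r$ form a geometric sequence,
\[
\sum_rt_r^q(1\wedge|\epsilon|/t_r)^{q+1}\le C|\epsilon|^q .
\]
So the other part contributes at most $C\max r^{\gamma p+d}nt_r^{-q}$, where the maximum is over $h\le r\le\lambda_*$.

This function is a power of $r$, so the maximum is at an endpoint. At $r=h$ it equals $h^{\gamma p+\gamma(q-2)}\le h^{\gamma p}$. At $r=\lambda_*$ it is at most $\lambda_*^{\gamma p+d}$, which is $O(\varrho_n^p)$ for fixed $M$. Markov's inequality completes the upper bound.

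\medskip\noindent\textbf{Step 3: One outlier.}
As in \cite{HW}, the obstruction is the largest error. Let $\epsilon$ be independent of $X$. Let it equal $\pm n^{1/q}$ with probability $1/(2n)$ each, and zero otherwise. Then \eqref{CVar} and \eqref{Eq} hold.

Suppose $J\subset\X$ has positive measure and the following property. For all $z\in J$ and all small $a>0$, there is $g\in\F$ with
\begin{equation}\label{eq:bump}
(g-f_0)(z)=\|g-f_0\|_\infty=a,\qquad P_X(g\ne f_0)\le C_2a^{d/\gamma}.
\end{equation}
With probability at least $c$, exactly one error $\epsilon_j$ is nonzero, it is positive, and $X_j\in J$. Take $z=X_j$ and $a=c_3n^{-(1-1/q)\gamma/(\gamma+d)}$.

For large $n$, with conditional probability at least $1/2$, the set $\{g\ne f_0\}$ contains at most $3C_2na^{d/\gamma}$ design points. Since $\hf$ fits at least as well as $g$,
\[
2\epsilon_ju(X_j)\ge2\epsilon_ja-3C_2na^{2+d/\gamma}\ge\epsilon_ja
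\]
when $c_3$ is small. Thus $u(X_j)\ge a/2$ with probability at least $c$.

\medskip\noindent\textbf{Step 4: The lower bound in Theorem~\ref{thm:Lp}.}
Under \eqref{Int}, \eqref{eq:bump} holds with $J=\X$: add to $f_0$ a smooth bump of height $a$ and radius $Ca^{1/\gamma}$. Step 3 and Lemma~\ref{lem:int}(ii) give $\|u\|_p\ge ca^{1+d/(\gamma p)}$ with probability at least $c$. This is the second term of $\varrho_n$. The first term is the minimax lower bound for Gaussian errors \cite{Stone}, which applies to every estimator.

\medskip\noindent\textbf{Step 5: Proposition~\ref{prop:cusp}.}
Take $q=2$, $J=[1/2,1]$ and
\[
g(y):=\max\{f_0(y),\ f_0(z)+a-|y-z|^\gamma\}.
\]
For $\gamma<1$, the class $\F$ is closed under maxima. So $g\in\F$, and $0\le g-f_0\le a$, with equality on the right at $z$. By concavity,
\[
|y-z|^\gamma+y^\gamma-z^\gamma\ge(2-2^\gamma)\min\{y,|y-z|\}^\gamma .
\]
So $g=f_0$ outside neighborhoods of $0$ and $z$ of radius $Ca^{1/\gamma}$. Hence \eqref{eq:bump} holds, and Step 3 applies.

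Finally, $\hf(X_j)-\hf(0)\le X_j^\gamma=f_0(X_j)-f_0(0)$. Therefore $u(0)\ge u(X_j)\ge a/2$.\qed

\section{Proof of Theorem~\ref{thm:limit}}\label{S:limit}

Let $h=n^{-1/(2\gamma+d)}$. By \eqref{eq:tail}, uniformly in $x$,
\[
\p(\lambda(x)\ge Rh)\le CR^{-(2\gamma+d)},\qquad1\le R\le1/h .
\]
The event $\mathcal B_n:=\{\lambda(0)\le1\}$ has probability $1-O(1/n)$. On it, $\|u\|_\infty\le C$ by \eqref{eq:path}. Put $M_n(x):=1+h^{-\gamma}\sup_{B(x,3dh)}|u|$. Using \eqref{eq:path} again,
\begin{equation}\label{eq:M}
\p(M_n(x)>t,\ \mathcal B_n)\le Ct^{-2-d/\gamma}\quad\text{for all }t\ge1,\ x\in\X .
\end{equation}

Fix $k\in(d/2,\gamma)$. We regard white noise as a random element of the Polish space $H^{-k}_{\rm loc}(\R^d)$. Functions carry the topology of locally uniform convergence. A set of functions with common compact support and bounded H\"older norms is relatively compact in $H^k$. Hence $(W,\phi)\mapsto W(\phi)$ is jointly continuous when $\phi$ ranges over such a set.

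\medskip\noindent\textbf{Step 1: Rescaling.}
Fix an interior point $x_0$ at which \eqref{eq:peano} holds. Assume it is a Lebesgue point of $p_X$ and of $p_X(x)\E(\epsilon^2\one\{|\epsilon|>j\}|X=x)$ for all integers $j\ge0$. Almost every point qualifies. Write $A=A_{x_0}$, $\tau=\tau(x_0)$, $p_0=p_X(x_0)$ and $y_i=(X_i-x_0)/h$. Define
\begin{gather*}
W_n:=\frac{h^\gamma}{p_0}\sum_i\epsilon_i\delta_{y_i},\qquad
\Pi_n:=\frac{h^{2\gamma}}{p_0}\sum_i\delta_{y_i},\\
u_n(y):=h^{-\gamma}u(x_0+hy),\qquad
b_n(y):=h^{-\gamma}\{f_0(x_0+hy)-Q_{x_0}(hy)\}.
\end{gather*}
Then $b_n\to0$ locally uniformly, $[A+b_n]\le1-\kappa$ and $[A+b_n+u_n]\le1$. In particular $[A]\le1-\kappa$. By Chebyshev's inequality, $\Pi_n$ converges vaguely in probability to Lebesgue measure.

For $k'>d/2$, point masses have constant finite norm in $H^{-k'}$. So $\E\|\varphi W_n\|_{H^{-k'}}^2$ is bounded for each test function $\varphi$. Taking $k'<k$ shows that $W_n$ is tight. The choice of $x_0$ gives Lindeberg's condition for $W_n(\varphi)$. Thus $W_n$ converges in law to white noise of intensity $\tau^2$.

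By \eqref{eq:M} and Lemma~\ref{lem:int}(i), $u_n$ is tight. Every subsequential limit $(W,U)$ of $(W_n,u_n)$ has $U\in\mathcal U_A$.

\medskip\noindent\textbf{Step 2: Limits are nearly optimal on large balls.}
From now on $\chi_R=\chi(\cdot/R)$, and $B_R$ is the ball of radius $R$ about the origin in $\R^d$. Define
\begin{gather*}
\mathcal V_R:=\{v\in\mathcal U_A:|v|\le R^{\gamma/2}\text{ on }B_{4R}\},\qquad M(U):=1+\sup_{B_{3d}}|U|,\\
J_R(W,U;v):=R^{-d}\Big\{W(\chi_R(v-U))-\int\chi_RU(v-U)\Big\},\qquad\Delta_R:=\sup_{v\in\mathcal V_R}J_R(W,U;v).
\end{gather*}
Both $M$ and $\Delta_R$ are continuous in $(W,U)$. Let $\zeta:=\min\{\beta/4,\gamma-d/2\}$.

Call a random pair $(W,U)$ a \emph{local fit} if $W$ is white noise of intensity $\tau^2$, $U\in\mathcal U_A$, and every translate of the pair satisfies
\begin{equation}\label{eq:fit}
\p(M(U)>t)\le C_*t^{-2-d/\gamma},\qquad\p(\Delta_R>R^{-\zeta})\le C_*R^{-\zeta}\qquad(t,R\ge1).
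\end{equation}
We claim that all subsequential limits are local fits, with a common constant $C_*$.

The first bound follows from \eqref{eq:M}. We prove the second for the untranslated pair. For a translate by $y_0$, use the center $x_0+hy_0$; all the bounds below are uniform in the center. We may assume that $R$ is large.

Let $L=Rh$. Consider the event that $\mathcal B_n$ holds, $\lambda(x_0)\le L$, and $|u_n|\le R^{\gamma/2}$ on $B_{4R}$. By \eqref{eq:M} and a union bound, its complement has probability at most $CR^{d/2-\gamma}+o(1)$. On this event, \eqref{eq:path} gives \eqref{eq:flat}.

For $v\in\mathcal V_R$, define $g\in\F$ by $g(x_0+hy)=Q_{x_0}(hy)+h^\gamma v(y)$. In rescaled coordinates, $g-\hf=h^\gamma w_n$ with $w_n:=v-u_n-b_n$. For large $n$, Lemma~\ref{lem:glue}(b) applies with $\delta=3^{1/\gamma}R^{-1/2}$. Insert the resulting function in \eqref{eq:VI}. Simultaneously for all $v\in\mathcal V_R$,
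\begin{equation}\label{eq:pre}
W_n(\chi_Rw_n)-\Pi_n(\chi_Ru_nw_n)\le CR^{-\beta/2}\Big|\sum_i\epsilon_i(\eta u)(X_i)\Big| .
\end{equation}

Split $\eta u$ by a smooth partition of unity on the grid $\{x_j\}\subset\X$ of mesh $1/\lceil1/h\rceil$. By Lemma~\ref{lem:int}(i) and Leibniz' rule,
\[
\Big|\sum_i\epsilon_i(\eta u)(X_i)\Big|\le C\sum_j\eta(x_j)\,M_n(x_j)\,h^\gamma S(x_j,\sqrt d\,h).
\]
By \eqref{eq:M}, Lemma~\ref{lem:max} and the Cauchy--Schwarz inequality, the expectation of the right side on $\mathcal B_n$ is at most $C\sum_j\eta(x_j)$. This is at most $CR^d$, because $m>d$.

So the supremum over $v$ of the left side of \eqref{eq:pre} exceeds $R^{d-\zeta}$ with probability at most $CR^{-\zeta}+o(1)$. Along the subsequence, this supremum converges in law to $R^d\Delta_R$. The portmanteau theorem proves the claim.

\medskip\noindent\textbf{Step 3: Comparing two local fits.}
Let $(W,U)$ and $(W,U')$ be local fits with the same noise. By \eqref{eq:fit} and a union bound, both $U$ and $U'$ lie in $\mathcal V_R$ with probability at least $1-CR^{-\zeta}$. On that event the noise cancels:
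\[
R^{-d}\int\chi_R(U-U')^2=J_R(W,U;U')+J_R(W,U';U)\le\Delta_R(W,U)+\Delta_R(W,U').
\]
Put $K_R:=\chi_R/\int\chi_R$. By \eqref{eq:fit} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:compare}
\E\int K_R\,(1\wedge|U-U'|)\le CR^{-\zeta/2}.
\end{equation}

\medskip\noindent\textbf{Step 4: The stationary fit.}
Average the laws of the translates of a local fit over $B_T$, and let $T\to\infty$. The averages are tight, and every limit is translation invariant. The bounds \eqref{eq:fit} concern open sets, so they pass to the limit. Thus a stationary local fit exists.

Couple two stationary local fits so that they have the same $W$ and are conditionally independent given $W$. The resulting triple is stationary. By \eqref{eq:compare}, $U=U'$ almost surely. So the stationary local fit is unique and has the form $(W,\U)$, where $\U$ is a measurable function of $W$. It is ergodic, because white noise is ergodic.

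\medskip\noindent\textbf{Step 5: Proof of (i).}
Let $V$ be admissible for noise of intensity $\tau^2$. Lemma~\ref{lem:int}(ii) has two consequences.

First, apply it to $V/|V(z)|$ with $t=1$ when $|V(z)|\ge1$. This gives $V(z)^2\le1+C\int_{z+B_2}V^2$, so $\E M(V)^2<\infty$.

Second, apply it with $t=R^{1/2}$. If $V\notin\mathcal V_R$, then $\int_{B_{6R}}V^2\ge cR^{\gamma+d/2}$. By Markov's inequality, $\p(V\notin\mathcal V_R)\to0$.

For $z\in\mathbb Z^d$, let $M_z$ be the translate of $M$ to $z$. Let $S_z$ be the supremum of $|W(\phi)|$ over $\phi$ supported in $z+B_{\sqrt d}$ with $|\phi|\le1$ and $[\phi]\le1$. Then $\E S_z^2<\infty$.

A partition of unity bounds $|W(\varphi V)|$ by a finite sum of terms $C\|\varphi\|_{C^{l+1}}S_zM_z(V)$. So $\varphi\mapsto\E W(\varphi V)$ is a translation invariant distribution. It therefore equals $\ell(V)\int\varphi$ for a number $\ell(V)$, and $e$ is well defined. In the same way,
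\[
|J_R(W,\U;V)|\le CR^{-d}\sum_{|z|\le R+d}\{S_z+M_z(\U)\}\{M_z(V)+M_z(\U)\}.
\]
The summands are integrable and identically distributed. Hence $J_R(W,\U;V)$ is uniformly integrable in $R$. By \eqref{eq:fit}, its positive part tends to zero in probability. By stationarity, its mean is $I\int\chi$ for every $R$, where
\[
I:=\ell(V)-\ell(\U)-\E[\U(0)(V(0)-\U(0))].
\]
Therefore $I\le0$, and
\[
e(V)-e(\U)=\E(V(0)-\U(0))^2-2I\ge\E(V(0)-\U(0))^2 .
\]
So $\U$ is the unique minimizer. Every $A$ with $[A]<1$ arises in Step 1 with $\tau=1$: take $f_0=A$, a uniform design and standard Gaussian errors. This proves that $\U_A$ exists.

Adding a constant preserves admissibility, so $\E Z_A=0$. Next take $V=c\,\varphi*\tanh(\varphi*W)$, with $\varphi$ even. This field is admissible for small $c>0$. Gaussian integration by parts shows that $\ell(V)$ is a positive multiple of $c$, while $\E V(0)^2=O(c^2)$. So the minimum of $e$ is negative, and $Z_A$ has positive variance.

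Finally, for $\rho>0$, the maps $V\mapsto\rho^\gamma V(\cdot/\rho)$ and $W(\phi)\mapsto\rho^{\gamma+d}W(\phi(\rho\,\cdot))$ preserve admissibility. They multiply $e$ by $\rho^{2\gamma}$ and the intensity by $\rho^{2\gamma+d}$. So, at intensity $\tau^2$, the variable $\U(0)$ has the law of $\tau^sZ_A$. This also holds for $\tau=0$, where the minimizer is zero.

\medskip\noindent\textbf{Step 6: Proof of (ii) and (iii).}
Let $G$ be bounded and Lipschitz, and put $\bar G(x):=\E G(\tau(x)^sZ_{A_x})$. For $x_0$ as in Step 1, we claim that
\begin{equation}\label{eq:final}
\lim_{R\to\infty}\limsup_{n\to\infty}\Big\{\int K_R(y)\,|\E G(u_n(y))-\bar G(x_0)|\,dy+\E\Big|\int K_R\,G(u_n)-\bar G(x_0)\Big|\Big\}=0 .
\end{equation}
To see this, fix $R$ and pass to a subsequential limit $(W,U)$ along which the upper limit is attained. The function $\U$ of the same $W$ is also a local fit. By \eqref{eq:compare}, replacing $U$ by $\U$ changes both terms by $O(R^{-\zeta/2})$, uniformly over subsequences. For $\U$, the first term vanishes by stationarity. The second tends to zero by the mean ergodic theorem. This proves \eqref{eq:final}, and shows that $\bar G$ is measurable.

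Integrate \eqref{eq:final} over $x_0$, using the reverse Fatou lemma and dominated convergence. For fixed $R$, translation by $hy$ with $|y|\le R$ changes $\bar G$ and $p_X$ by $o(1)$ in $L_1$. Points within $Rh$ of the boundary contribute $o(1)$. It follows that
\[
\int\big|\E G(h^{-\gamma}u(x))-\bar G(x)\big|\,dx\to0,
\qquad
\E\Big|\int G(h^{-\gamma}u)\,dP_X-\int\bar G\,dP_X\Big|\to0 .
\]

By \eqref{eq:M}, the laws in (ii) are asymptotically tight, uniformly in $x$. So finitely many functions $G$ determine $d_{BL}$ to any given accuracy, and the first limit gives (ii).

For (iii), take $G(t)=|t|^p\wedge T$ in the second limit. The tail bound \eqref{eq:M} also holds for the limit laws, with a constant that is uniform in $x$. Since $p<2+d/\gamma$, we may let $T\to\infty$.\qed

\end{document}
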